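\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zb}{\bar z}
\newcommand{\hb}{\bar h}
\newcommand{\eb}{\bar\eta}
\newcommand{\dDisc}{\operatorname{dDisc}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks[3]

\title{A proof of the Lorentzian inversion formula \\
for scalar four-point functions \\
in unitary conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

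\begin{document}

\maketitle

\begin{abstract}
We study the four-point function of scalar primary fields in a unitary conformal field theory of dimension $d\ge 2$.
Caron-Huot's Lorentzian inversion formula asserts that its conformal block coefficients of spin at least two are the residues of an integral of the double discontinuity, and that this integral is analytic in the spin.
A mathematical proof of this assertion has been missing.
We give one which uses only unitarity, crossing symmetry and the convergent operator product expansion.
The four external dimensions are arbitrary, the twists may accumulate, and nothing is assumed about a twist gap or about the Regge limit.
\end{abstract}

\section{Introduction}

The aim of this paper is to deduce the Lorentzian inversion formula for four scalar fields from the axioms of the conformal bootstrap, in every dimension $d\ge2$.

We begin with the model of this formula in one variable. Let $P_\ell,Q_\ell$ be the Legendre functions, and write $\Disc f(y):=f(y+\ii0)-f(y-\ii0)$.
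The Legendre coefficients of a function on a cut plane are recovered from its jumps as follows.

\begin{theorem}[Froissart--Gribov \cite{F,G}]
Let $y_0>1$, and let $f$ be holomorphic outside $(-\infty,-y_0]\cup[y_0,\infty)$, with continuous boundary values and with $f(y)=O(|y|^{J_0})$.
Write $f=\sum_\ell(2\ell+1)f_\ell P_\ell$ on $[-1,1]$, and put $\check f(y):=f(-y)$. Then for $\ell>J_0$,
\[ f_\ell=\frac1{2\pi\ii}\int_{y_0}^\infty Q_\ell(y)\bigl(\Disc f(y)+(-1)^\ell\Disc\check f(y)\bigr)\,dy. \]
\end{theorem}

Next, let $G(z,\zb)=\sum P_{\Delta,\ell}\,g_{\Delta,\ell}(z,\zb)$ be the conformal block expansion of a four-point function of scalar fields of dimensions $\Delta_1,\dots,\Delta_4$.
Put $a:=(\Delta_2-\Delta_1)/2$, $b:=(\Delta_3-\Delta_4)/2$, and
\begin{gather*}
\kappa(k):=\frac{\Gamma(k-a)\Gamma(k+a)\Gamma(k-b)\Gamma(k+b)}{2\pi^2\,\Gamma(2k-1)\Gamma(2k)}, \\
\mu(z,\zb):=\biggl|\frac{z-\zb}{z\zb}\biggr|^{d-2}\frac{((1-z)(1-\zb))^{a+b}}{(z\zb)^2}.
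\end{gather*}
Caron-Huot \cite{CH} discovered that the analogue of the above integral is
\begin{equation}\label{formula_CH}
c^t(\Delta,J)=\frac14\,\kappa\Bigl(\frac{\Delta+J}2\Bigr)\int_0^1\!\!\int_0^1\mu\,g_{J+d-1,\Delta+1-d}\,\dDisc G\,dz\,d\zb,
\end{equation}
where $\dDisc$ is the double discontinuity around $\zb=1$. Let $c^u$ be defined in the same way with the third and fourth fields exchanged.
The \emph{Lorentzian inversion formula} is the assertion that
\begin{equation}\label{formula_LIF}
P_{\Delta_0,\ell}=-\Res_{\Delta=\Delta_0}\bigl(c^t(\Delta,\ell)+(-1)^\ell c^u(\Delta,\ell)\bigr)\qquad(\ell\ge2),
\end{equation}
with a modification at the poles of the integral kernel. It is the basic tool of the analytic bootstrap.

The formula was derived in \cite{CH}, and again by Simmons-Duffin--Stanford--Witten \cite{SSW}.
It was extended to fields with spin by Kravchuk--Simmons-Duffin \cite{KS}, and its one-dimensional version was studied by Maz\'a\v{c} \cite{M}.
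Isachenkov--Schomerus \cite{IS} related its kernel to Heckman--Opdam theory.
The derivations in \cite{CH,SSW} are at the level of rigor of theoretical physics.
They start from the Euclidean inversion integral, which in general diverges for physical correlators, and move its contour through lightcone and Regge limits.
One cannot repair this by expanding (\ref{formula_CH}) at $z=0$ term by term, because every single block has zero double discontinuity, and because the twists $\Delta-\ell$ have accumulation points.
In particular, even the meromorphic continuation used in (\ref{formula_LIF}) needs a proof.

Several other parts of the theory have been made rigorous.
The convergence of the operator product expansion is treated in \cite{PRER}, and the Lorentzian four-point function is constructed by Kravchuk--Qiao--Rychkov \cite{KQR1,KQR2}.
Pal--Qiao--Rychkov \cite{PQR} and van Rees \cite{vR} proved the predictions of the lightcone bootstrap, which concern the limit $\ell\to\infty$ for identical fields with a twist gap.
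Recently Ferragatta--van Rees \cite{FvR} derived the conformal dispersion relation for identical fields with a justification of all convergence questions.
In the introduction of \cite{vR}, the inversion formula is listed among the claims which remain to be proved rigorously, and we know of no proof since then.

In this paper we prove (\ref{formula_LIF}) for each spin $\ell\ge2$, for all $d\ge2$, and for arbitrary $\Delta_1,\dots,\Delta_4$ (Theorems \ref{main_thm} and \ref{main_thm2}).
For identical fields this determines the coefficient of every operator of spin $\ell\ge2$.
As in the applications of the formula \cite[Section 4.1]{CH}, we keep the part of (\ref{formula_CH}) which produces the poles.
That is, we integrate over a wedge along the side $z=0$, and we omit the shadow term of the kernel. The omitted parts are discussed in Remark \ref{rem_full}.

Our proof makes no use of Euclidean harmonic analysis.
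We start from the two Lorentzian integrals and deform their contours until the pieces on the second sheets cancel each other.
What is left lies in the domain where the original expansion converges absolutely, and there the poles can be computed.
Two ingredients come from \cite[Section 2.2]{CH}, namely the estimate of $G$ by its crossed-channel expansion, and the rotation of $z$ and $\zb$ in opposite directions.
We do not treat external fields with spin.

The plan of the paper is the following.
Section \ref{section_prelim} contains the axioms and the facts on conformal blocks which we use.
In Section \ref{section_def} we continue the four-point function to the second sheet, and give a precise meaning to the inversion integral.
Section \ref{section_main} contains the main theorems and their proofs.

\section{Preliminaries}\label{section_prelim}

Here we fix the hypotheses and the notation. General references are \cite{CH,DO1,DO2,KQR1}.

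\subsection{Four-point functions and bootstrap axioms}

Let $d\ge2$ be an integer, and let $\phi_1,\dots,\phi_4$ be Hermitian scalar primary fields of dimensions $\Delta_1,\dots,\Delta_4>0$, not necessarily distinct.
For $i,j,k,l\in\{1,\dots,4\}$, let $G_{ijkl}(z,\zb)$, $0<z,\zb<1$, be the four-point function, with the kinematic factor removed as in \cite[(2.1)]{CH}.
Let $a,b,\kappa$ be as in the introduction, and put
\[ \alpha:=a+b,\qquad \beta:=a-b,\qquad \rho(z):=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}. \]
We call a real number $\tau$ an \emph{admissible twist} if $\tau>d-2$, or if $\tau=d-2$ and $a=b=0$.
Our hypotheses are the following.

\begin{itemize}
\item[(A1)] (Crossing symmetry.) For all $i,j,k,l$,
\[ G_{ijkl}(z,\zb)=\frac{(z\zb)^{(\Delta_i+\Delta_j)/2}}{((1-z)(1-\zb))^{(\Delta_j+\Delta_k)/2}}\,G_{kjil}(1-z,1-\zb). \]
\item[(A2)] (Unitarity and convergence.) There is a set $S\subset\{(h,\hb)\in[0,\infty)^2\mid \hb-h\in\BZ\}$, whose bounded subsets are finite,
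and there are vectors $v_{ij}(h,\hb)$ in a Hilbert space, such that $v_{ji}(h,\hb)=(-1)^{\hb-h}v_{ij}(h,\hb)$ and
\begin{multline*}
((1-z)(1-\zb))^{(\Delta_j-\Delta_i+\Delta_k-\Delta_l)/4}\,G_{ijkl}(z,\zb) \\
=\sum_{(h,\hb)\in S}\bigl(v_{ij}(h,\hb),v_{lk}(h,\hb)\bigr)\rho(z)^h\rho(\zb)^{\hb},
\end{multline*}
with absolute convergence for $0<z,\zb<1$.
\item[(A3)] (Conformal symmetry.) We have $G_{1234}=\sum P_{\Delta,\ell}\,g_{\Delta,\ell}$ as series in powers of $z$ and $\zb$, with finitely many terms in each bounded range of $\Delta$.
In the terms with $\ell\ge1$, the twist $\Delta-\ell$ is admissible. In the terms with $\ell=0$ we have $\Delta>0$, except for the identity block $g_{0,0}=1$ when $a=b=0$.
\end{itemize}

These are the standard properties of a unitary conformal field theory with discrete spectrum, see \cite{PRER,HR,KQR1}. For $d=2$ they include parity invariance.
Up to normalization, $v_{ij}(h,\hb)$ is the component of energy $h+\hb$ and planar angular momentum $\hb-h$ of the state created by $\phi_i\phi_j$.
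Admissibility is the unitarity bound, combined with the fact that a conserved current couples only to scalars of equal dimension.
We put $P_{\Delta,\ell}:=0$ for the pairs which do not occur.

\subsection{Collinear blocks}

From now on we use the variables
\[ x:=\frac2z-1,\qquad y:=\frac2{\zb}-1. \]
Let $w(y):=(y-1)^\alpha(y+1)^\beta$ and $\vartheta:=(y^2-1)\partial_y$. We consider the Jacobi operator
\[ L:=w^{-1}\partial_y\,w\,\vartheta+a(a+1)=(y^2-1)\partial_y^2+((2a+2)y+2b)\partial_y+a(a+1), \]
and the functions
\begin{align*}
q_k(y)&:=(y+1)^{-k-a}\,{}_2F_1\Bigl(k+a,k+b;2k;\frac2{y+1}\Bigr), \\
q^*_k(y)&:=w(y)q_k(y)=(y+1)^{-k+a}\,{}_2F_1\Bigl(k-a,k-b;2k;\frac2{y+1}\Bigr).
\end{align*}
If $a=b=0$, we put $q_0:=1$. We have $Lq_k=k(k-1)q_k$, and $q_k^*$ satisfies the same equation for the formal transpose $L^{\mathrm T}=wLw^{-1}$.
The functions $y^{k+a}q_k$ and $y^{k-a}q^*_k$ are power series in $1/y$ with constant term $1$, which converge for $|y|>1$.
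Since $L$ is invariant under $(y,b)\mapsto(-y,-b)$,
\begin{equation}\label{formula_reflection}
\text{in these power series, $b\mapsto-b$ has the same effect as $1/y\mapsto-1/y$.}
\end{equation}
Put $\omega(k):=2^{2k-1}\kappa(k)$. The contiguous relation for $q_k$ (see \cite{DO2}) and a direct computation give
\begin{equation}\label{formula_contiguous}
yq_k=q_{k-1}-\frac{ab}{k(k-1)}q_k+\frac{\omega(k+1)}{\omega(k)}q_{k+1},\qquad \vartheta=\frac12[L,y]-(a+1)y-b.
\end{equation}

Let $\cY$ be the universal covering of $\{\Re y>-1\}\setminus\{1\}$. Its points are specified by $y$ and $\arg(y-1)$, and real points $y>1$ are taken with argument $0$ unless otherwise stated.
For a function $f$ on $\cY$, let $f^\pm$ be the function obtained by adding $\pm2\pi$ to $\arg(y-1)$.
We say that a holomorphic function $\varphi$ on $\cY$ is a \emph{test function} if
\begin{equation}\label{formula_test}
e^{-\ii\pi\alpha}\varphi^++e^{\ii\pi\alpha}\varphi^-=2\cos(\pi\alpha)\,\varphi.
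\end{equation}
This class is stable under differentiation and under multiplication by polynomials.

\begin{lemma}\label{lem_monodromy}
$q_k^*$ is a test function. If $k>1$, then as $y\to\infty$ with $|\arg y|\le\pi/2$,
\[ e^{\pm\ii\pi\alpha}(q_k^*)^\mp(y)=\pm\frac{\ii}{\pi\omega(k)}\,y^{k+a-1}+o(|y|^{k+a-1}). \]
\end{lemma}

\begin{proof}
The differential equation for $q^*_k$ has the exponents $0,\alpha$ at $y=1$, so its monodromy $M$ satisfies $(M-1)(M-e^{2\pi\ii\alpha})=0$. This is (\ref{formula_test}).
Every solution is a constant multiple of $y^{k+a-1}$ up to lower order terms at infinity, and the constant depends continuously on $b$.
So we may assume $\alpha\notin\BZ$. By the connection formula of Gauss, the singular part of ${}_2F_1(k-a,k-b;2k;\zb)$ at $\zb=1$ is
\[ \frac{\Gamma(2k)\Gamma(-\alpha)}{\Gamma(k-a)\Gamma(k-b)}(1-\zb)^\alpha\,{}_2F_1(k+a,k+b;1+\alpha;1-\zb). \]
As $\zb\to0$, this is $-\zb^{1-2k}/(2\pi\kappa(k)\sin\pi\alpha)+o(|\zb|^{1-2k})$.
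Now use $e^{\pm\ii\pi\alpha}(e^{\mp2\pi\ii\alpha}-1)=\mp2\ii\sin\pi\alpha$.
\end{proof}

\subsection{Conformal blocks and the Casimir operator}

Let $\hat g_{\Delta,\ell}:=((x+1)(y+1))^{-a}g_{\Delta,\ell}$. On these functions the quadratic Casimir acts as
\[ D:=L_x+L_y+(d-2)\Bigl(\frac{\vartheta_x-\vartheta_y}{x-y}+a\Bigr). \]
It is formally symmetric with respect to the weight $W:=w(x)w(y)(x-y)^{d-2}$. When $D$ acts on a series in $1/x$, we expand $(x-y)^{-1}$ in powers of $y/x$.
Put
\[ \lambda(h,\hb):=h(h-d+1)+\hb(\hb-1). \]
We need the following known properties of the blocks. For the expansion see \cite{DO1}, \cite[Appendix A.2]{CH} and \cite{Li}, and for the location of the poles in $\Delta$ see \cite{PTY}.

\begin{proposition}\label{prop_blocks}
Let $h:=(\Delta-\ell)/2$, $\hb:=(\Delta+\ell)/2$. Then $D\hat g_{\Delta,\ell}=\lambda(h,\hb)\hat g_{\Delta,\ell}$, and
\[ \hat g_{\Delta,\ell}=2^\Delta\sum_{n=0}^\infty x^{-h-n-a}\sum_{r=-\min(n,\ell)}^{n}B_{n,r}(\Delta,\ell)\,q_{\hb+r}(y),\qquad B_{0,0}=1. \]
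For fixed $\ell\ge1$, the coefficients $B_{n,r}(\Delta,\ell)$ are continuous on the set of those $\Delta$ for which $\Delta-\ell$ is admissible.
\end{proposition}

\section{Definition of the inversion integral}\label{section_def}

We now define the three ingredients of the inversion integral: the continued four-point function, the integral against a double discontinuity, and the kernel. Let
\[ F^t:=((x+1)(y+1))^{-a}G_{1234},\qquad F^u:=((x+1)(y+1))^{-a}G_{1243}. \]
Exchanging $\phi_3$ and $\phi_4$ replaces $b$ by $-b$, so it exchanges $\alpha$ and $\beta$ and preserves $\omega$.
Each object defined below has a version for $F^t$ and a version for $F^u$, which differ by this substitution.
We define the former, and use the superscripts $t,u$ when both occur.

\begin{lemma}\label{lem_continuation}
\begin{enumerate}
\item For $|x|,|y|>1$ we have absolutely convergent expansions
\[ F^t=\sum f(h,\hb)\,x^{-h-a}y^{-\hb-a},\qquad F^u=\sum(-1)^{\hb-h}f(h,\hb)\,x^{-h-a}y^{-\hb-a}, \]
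where $(h,\hb)$ runs over $S+\BZ_{\ge0}^2$.
\item $F^t$ and $F^u$ extend holomorphically to $\cY\times\cY$. If $\Re x,\Re y\ge0$ and $|x-1|,|y-1|\ge1/2$, then on all sheets
\[ |F^t(x,y)|+|F^u(x,y)|\le C\,|(x+1)(y+1)|^{-a}. \]
\item For $\xi>1$ and $\upsilon\in\BR$ we have
\[ F^t(\mp\ii\xi,\pm\ii\upsilon)=F^u(\pm\ii\xi,\mp\ii\upsilon). \]
Here both sides are taken on the principal sheet for $\upsilon>0$, and are continued in $\upsilon$ along $\BR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A2), $F^t=(w(x)w(y))^{-1/2}\sum(v_{12},v_{43})\rho(z)^h\rho(\zb)^{\hb}$, and $\rho(z)=x-\sqrt{x^2-1}$.
For $h\ge0$, the function $(x\rho(z))^h$ is a power series in $x^{-2}$ with non-negative coefficients, so the expansion in monomials converges absolutely.
For $F^u$, the vector $v_{43}$ is replaced by $v_{34}=(-1)^{\hb-h}v_{43}$, and $1/x$ is replaced by $-1/x$ in the power series $x^aw(x)^{-1/2}$, and likewise for $y$. This gives the signs.

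(2) Let $\Sigma:=\Delta_1+\dots+\Delta_4$ and $\sigma(z):=\rho(1-z)=(1-\sqrt z)/(1+\sqrt z)$. By (A1) and (A2),
\begin{equation}\label{formula_tchannel}
G_{1234}=\frac{(z\zb)^{\Sigma/4}}{((1-z)(1-\zb))^{(\Delta_2+\Delta_3)/2}}\sum_{(h,\hb)\in S}(v_{32},v_{41})\,\sigma(z)^h\sigma(\zb)^{\hb}.
\end{equation}
For $\Re x>-1$ we have $\Re z>0$ and $|\sigma(z)|<1$, and $\sigma(z)$ vanishes only at $x=1$. Hence (\ref{formula_tchannel}) gives the continuation.
To estimate it, let $M_{ij}(z,\zb):=\sum\|v_{ij}\|^2\rho(z)^h\rho(\zb)^{\hb}$. The axioms for $G_{ijji}$ give
\[ M_{ij}(z,\zb)=\Bigl(\frac{z\zb}{(1-z)(1-\zb)}\Bigr)^{(\Delta_i+\Delta_j)/2}G_{jjii}(1-z,1-\zb). \]
The function $G_{jjii}$ is bounded on $(0,1/2]^2$, and $M_{ij}$ is non-decreasing in each variable. Therefore
\[ M_{ij}(z,\zb)\le C((1-z)(1-\zb))^{-(\Delta_i+\Delta_j)/2}\qquad(0<z,\zb<1). \]
Suppose $\Re x\ge0$, so that $|z|\le2$, and define $z_*\in(0,1)$ by $\rho(z_*)=|\sigma(z)|$. Then
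\[ \sqrt{1-z_*}=\frac{1-|\sigma(z)|}{1+|\sigma(z)|}=\frac{4\Re\sqrt z}{(|1+\sqrt z|+|1-\sqrt z|)^2}\ge\frac{|z|^{1/2}}{3\sqrt2}. \]
Define $\zb_*$ similarly. By the Cauchy--Schwarz inequality, the sum in (\ref{formula_tchannel}) is bounded on every sheet by
\[ M_{32}(z_*,\zb_*)^{1/2}M_{41}(z_*,\zb_*)^{1/2}\le C|z\zb|^{-\Sigma/4}. \]
Since $|1-z|\ge1/5$ for $|x-1|\ge1/2$, the function $G_{1234}$ is bounded in the stated region. The same argument applies to $G_{1243}$.

(3) For $\upsilon>1$ this holds term by term in (1), because $\hb-h\in\BZ$. By (2), both sides are real analytic in $\upsilon\in\BR$.
\end{proof}

We write $F_h(y):=\sum_{\hb}f(h,\hb)y^{-\hb-a}$ for the coefficient of $x^{-h-a}$ in $F^t$.
By (A3) and Proposition \ref{prop_blocks}, it has a formal expansion
\begin{equation}\label{formula_collinear}
F_h(y)=\sum_{\hb\in h+\BZ,\ \hb\ge0}s(h,\hb)\,q_{\hb}(y).
\end{equation}
We put $s(h,\hb):=0$ for all other $(h,\hb)\in\BC^2$.

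Next, the double discontinuity of a holomorphic function $f$ on $\cY$ is
\[ \dDisc f:=\cos(\pi\alpha)f-\frac12e^{\ii\pi\alpha}f^+-\frac12e^{-\ii\pi\alpha}f^-. \]
It need not be integrable at $y=1$. For a test function $\varphi$ and $y_1>1$, we define
\begin{equation}\label{formula_pairing}
\int_1^{y_1}\varphi\,\dDisc f\,dy:=-\frac12\sum_\pm e^{\pm\ii\pi\alpha}\int_{\gamma_\pm}\varphi^\mp f\,dy,
\end{equation}
where $\gamma_\pm$ is any path in $\cY$ from $y_1$ to the point over $y_1$ with $\arg(y-1)=\pm2\pi$.
By (\ref{formula_test}), the derivative of the right hand side in $y_1$ is $\varphi\dDisc f$.
For $f=(y-1)^p$ the right hand side is entire in $p$, and it tends to $0$ as $y_1\to1$ when $\Re p$ is large and $\varphi$ has power growth at $y=1$.
Thus (\ref{formula_pairing}) agrees with the prescription of \cite{CH}, which is analytic continuation in $p$. It can also be applied term by term to (\ref{formula_tchannel}).
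Letting $\gamma_\pm$ run along the real axis and the circle $|y-1|=1/2$, we obtain from Lemma \ref{lem_continuation}\,(2) that
\begin{equation}\label{formula_bound}
\biggl|\int_1^{y_1}\varphi\,\dDisc F^t\,dy\biggr|\le Cx^{-a}\Biggl(\max_{\substack{|y-1|=1/2\\|\arg(y-1)|\le2\pi}}|\varphi(y)|+\int_{3/2}^{y_1}|\varphi(y)|\,y^{-a}\,dy\Biggr)
\end{equation}
for $x,y_1\ge2$.

It remains to define the kernel. For $\Delta,J\in\BC$ we always write
\[ \eta:=\frac{\Delta-J}2,\qquad\eb:=\frac{\Delta+J}2=\eta+J. \]
We look for a solution of $D\Phi=\lambda(\eta,\eb)\Phi$ of the form
\[ \Phi=\sum_{m=0}^\infty x^{-e_m}\varphi_m(y),\qquad e_m:=d-1-\eta+a+m,\qquad\varphi_0=q_{\eb}. \]
With $\varphi_m:=0$ for $m<0$, the equation reads
\begin{multline}\label{formula_recursion}
\bigl(L+(\eta-m)(\eta-m-d+1)-\lambda(\eta,\eb)\bigr)\varphi_m=2b\,e_{m-1}\varphi_{m-1}+e_{m-2}e_{m-1}\varphi_{m-2} \\
+(d-2)\sum_{n\ge0}y^n\bigl((e_{m-1-n}\,y+\vartheta)\varphi_{m-1-n}-e_{m-2-n}\varphi_{m-2-n}\bigr).
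\end{multline}
Let $V_m$ be the space of pairs $(p_1,p_2)$ of polynomials with $\deg p_1\le m$ and $\deg p_2\le m-1$.
Such a pair represents the function $p_1q_{\eb}+p_2\vartheta q_{\eb}$. Put
\begin{gather*}
\nu:=\eb(\eb-1)-a(a+1),\qquad \chi:=2ay+2b, \\
r_1:=p_1'+\nu p_2,\qquad r_2:=p_1+(y^2-1)p_2'-\chi p_2.
\end{gather*}
By the differential equation for $q_{\eb}$, the operators $\vartheta$ and $L$ are represented by
\begin{equation}\label{formula_pairs}
\begin{split}
\vartheta(p_1,p_2)&=\bigl((y^2-1)r_1,\ r_2\bigr), \\
(L-a(a+1))(p_1,p_2)&=\bigl(((y^2-1)r_1)'+\chi r_1+\nu r_2,\ r_1+r_2'\bigr).
\end{split}
\end{equation}
So $y$ and $\vartheta$ map $V_m$ to $V_{m+1}$, and $L$ preserves $V_m$. We say that a property holds for \emph{generic} values of a parameter if it holds outside a countable set.

\begin{lemma}\label{lem_kernel}
For generic $\eb$, the space $V_m$ is mapped isomorphically onto the span of $q_{\eb+j}$, $|j|\le m$.
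The recursion (\ref{formula_recursion}) has a unique solution $\varphi_m\in V_m$ with $\varphi_0=(1,0)$ which is rational in $(\eta,J)$. Its denominators are products of the polynomials
\[ E_{m,j}:=\lambda(\eta-m,\eb+j)-\lambda(\eta,\eb)=m(m+d-1)+j(j+2J-1)-2\eta(m-j) \]
with $m\ge1$, $|j|\le m$.
\end{lemma}

\begin{proof}
By (\ref{formula_contiguous}), $yq_{\eb}$ and $\vartheta q_{\eb}$ are combinations of $q_{\eb-1},q_{\eb},q_{\eb+1}$.
The determinant of their coefficients of $q_{\eb\mp1}$ is $(2\eb-1)\omega(\eb+1)/\omega(\eb)$, which is generically non-zero.
This proves the first claim for $m=1$. The general case follows by repeated multiplication by $y$, since $\dim V_m=2m+1$.
Consequently the operator on the left of (\ref{formula_recursion}) has determinant $\prod_{|j|\le m}E_{m,j}$ on $V_m$, first generically and then for all parameters.
\end{proof}

We call $(\Delta,J)$ a \emph{kinematic point} if $\omega(\eb)$ or one of the $\varphi_m\in V_m$ has a pole there. This notion depends only on $d,a,b$.
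For fixed $J$ with $\Re J>1$, the kinematic values of $\Delta$ form a discrete set.
Indeed, no $E_{m,j}$ vanishes identically in $\eta$, and $E_{m,j}=m^2+j^2+O(m)$ locally uniformly.

The kernel is the series $\Psi:=W\Phi$. We write it as
\begin{equation}\label{formula_Psi}
\Psi=\sum_{m=0}^\infty x^{\eta+a-1-m}\psi_m(y),\qquad \psi_m=\sum_{|j|\le m}A_{m,j}(\eta,J)\,q^*_{\eb+j},\qquad A_{0,0}=1.
\end{equation}
Here $\psi_m/w$ is represented by an element of $V_m$, so $\psi_m$ is a test function, and the $A_{m,j}$ are rational functions.
Since $D$ is invariant under $(x,y,b)\mapsto(-x,-y,-b)$, (\ref{formula_reflection}) gives
\begin{equation}\label{formula_Au}
A^u_{m,j}=(-1)^{m+j}A^t_{m,j}.
\end{equation}
We define the \emph{inversion integral} by
\begin{equation}\label{formula_c}
c^t(\Delta,J):=2^{-\Delta-1}\omega(\eb)\int_8^\infty\biggl(\int_1^{x/4}\Psi\,\dDisc F^t\,dy\biggr)dx.
\end{equation}
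To compare it with (\ref{formula_CH}), put $g^{\mathrm{pure}}:=2^{J+d-1}((x+1)(y+1))^a\Phi$. This is the term of $g_{J+d-1,\Delta+1-d}$ which behaves like $z^{d-1-\eta}\zb^{\eb}$ for $z\ll\zb\ll1$.
A change of variables turns (\ref{formula_c}) into
\[ c^t(\Delta,J)=\frac12\kappa(\eb)\iint_{x\ge8,\ y\le x/4}\mu\,g^{\mathrm{pure}}\,\dDisc G_{1234}\,dz\,d\zb. \]
The factor $1/2$ in place of $1/4$ accounts for the symmetry $z\leftrightarrow\zb$.

\section{Inversion of the operator product expansion}\label{section_main}

\subsection{Main theorems}

We assume (A1)--(A3), and let $c^t,c^u$ be as in (\ref{formula_c}).

\begin{theorem}\label{main_thm}
\begin{enumerate}
\item In the domain $\Re J>1$, $2-\Re J<\Re\Delta<\Re J$, the series $\Psi$ and the integrals $c^t,c^u$ converge outside the kinematic points.
They define meromorphic functions of $(\Delta,J)$, which are holomorphic outside these points.
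\item For every integer $\ell\ge2$, the function
\[ c(\Delta,\ell):=c^t(\Delta,\ell)+(-1)^\ell c^u(\Delta,\ell) \]
extends meromorphically to $\Re\Delta>2-\ell$. If $\Delta_0$ lies in this half plane and $(\Delta_0,\ell)$ is not a kinematic point, then
\[ c(\Delta,\ell)-\frac{P_{\Delta_0,\ell}}{\Delta_0-\Delta} \]
is holomorphic at $\Delta=\Delta_0$.
\end{enumerate}
\end{theorem}

An operator may sit exactly at a kinematic point. Its coefficient is then obtained by discarding the terms of the kernel which cannot contribute to it.
Let $c_N(\Delta,\ell)$ be defined like $c(\Delta,\ell)$, with $\Psi$ replaced by the sum of its terms with $m\le N$.

\begin{theorem}\label{main_thm2}
Let $\ell\ge2$ be an integer with $\ell+\frac{d-2}2>\max(|a|,|b|)$, and suppose that $\Delta_0-\ell$ is admissible.
Let $N$ be the largest integer such that $\Delta_0-\ell-2N$ is admissible.
Then $c_N(\Delta,\ell)$ extends meromorphically to $\Re\Delta>2-\ell$, and $c_N(\Delta,\ell)-P_{\Delta_0,\ell}/(\Delta_0-\Delta)$ is holomorphic at $\Delta_0$.
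\end{theorem}

If $\Delta_1=\Delta_2$ and $\Delta_3=\Delta_4$, then Theorem \ref{main_thm2} applies to every operator of spin at least two.
The theorems also show that the exact double-twist states of the crossed channels are not needed as input.

\begin{corollary}
In the situation of Theorem \ref{main_thm}\,(2) or Theorem \ref{main_thm2}, the coefficient $P_{\Delta_0,\ell}$ is determined by the numbers $(v_{32}(h,\hb),v_{41}(h,\hb))$ with
\[ 2\hb\notin(\Delta_2+\Delta_3+2\BZ_{\ge0})\cup(\Delta_1+\Delta_4+2\BZ_{\ge0}), \]
and by their analogues with $3$ and $4$ exchanged.
\end{corollary}

\begin{proof}
Near $y=1$, any other term of (\ref{formula_tchannel}) is $(y-1)^p$ times a holomorphic function, where $p\in\BZ_{\ge0}$ or $p+\alpha\in\BZ_{\ge0}$.
If $\alpha\notin\BZ$, then $\psi_m$ is a sum of powers $(y-1)^n$ and $(y-1)^{n+\alpha}$, $n\ge0$.
Hence (\ref{formula_pairing}) is a finite multiple of $\sin(\pi p)\sin(\pi(p+\alpha))=0$. For $\alpha\in\BZ$ it vanishes by continuity in $b$.
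\end{proof}

\begin{example}
The condition $\Re J>1$ cannot be weakened. For the spin field of the two-dimensional Ising model,
\[ G=\frac{\sum_\pm\sqrt{1\pm\sqrt{1-z}}\,\sqrt{1\pm\sqrt{1-\zb}}}{2((1-z)(1-\zb))^{1/8}}. \]
Continuation around $\zb=1$ changes the sign of $\sqrt{1-\zb}$, so $\dDisc G\to1$ as $z,\zb\to0$.
For real $J\le1$ and real $\Delta$, the integral of the leading term of the kernel therefore diverges, as $\iint_{y\le x/4}x^{\eta-1}y^{-\eta-J}\,dx\,dy$ does.
\end{example}

\begin{remark}\label{rem_full}
The half $z<\zb$ of the integral (\ref{formula_CH}) differs from (\ref{formula_c}) in three ways.
First, the full block contains a second term, which is a multiple of $g^{\mathrm{pure}}$ with $\Delta$ replaced by $d-\Delta$.
By (\ref{formula_Im}) below, its integral converges for $\Re\Delta>d-\ell$ away from the poles of its kernel, and this half plane contains every admissible $\Delta_0$.
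Second, we have omitted the region $x\ge8$, $x/4\le y\le x$. There $\mu\,g\,dz\,d\zb=O(x^{-\ell-1})\,dx\,dy$ and $\dDisc G$ is bounded, so the integral converges for all $\Delta$ at which the kernel is finite.
Third, we have omitted the region $x<8$, which stays away from $z=0$. Some regularization is unavoidable there, since (\ref{formula_CH}) diverges at $z=\zb=1$ for large external dimensions.
\end{remark}

The proof of the theorems has three steps, which occupy Sections \ref{subsection_conv}--\ref{subsection_orth}.
\begin{enumerate}
\item The series (\ref{formula_Psi}) can be integrated term by term, and only finitely many terms matter near a given $\Delta$.
\item The integral of a single term continues meromorphically, and its residues are the coefficients $s(h,\hb)$ in (\ref{formula_collinear}).
\item The numbers $A_{m,j}$ combine these coefficients into $P_{\Delta,\ell}$.
\end{enumerate}
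We put them together in Section \ref{subsection_end}.

\subsection{Proof of convergence}\label{subsection_conv}

For a polynomial $p=\sum c_ny^n$ let $\|p\|:=\sum2^n|c_n|$, and for a pair let $\|(p_1,p_2)\|:=\|p_1\|+\|p_2\|$.

\begin{lemma}\label{lem_growth}
Near a point $(\Delta,J)$ which is not kinematic, we have $\|\psi_m/w\|\le C3^m$ uniformly.
Near any point, the same holds after multiplication by a fixed finite product of the polynomials $E_{m',j}$.
\end{lemma}

\begin{proof}
All estimates are locally uniform in the parameters. Let $L_0:=\partial_y(y^2-1)\partial_y$ act on both components of a pair.
By (\ref{formula_pairs}), the operators $L-L_0$ and $\vartheta$ have norm $O(m+1)$ on $V_m$, and $y$ has norm $2$.
Since $L_0y^n=n(n+1)y^n-n(n-1)y^{n-2}$, we have
\[ \|(L_0+m^2)p\|\ge\sum_n2^n|c_n|\Bigl(n(n+1)+m^2-\frac{n(n-1)}4\Bigr)\ge m^2\|p\|. \]
So for large $m$ the operator on the left of (\ref{formula_recursion}) is invertible, and its inverse has norm at most $m^{-2}(1+O(1/m))$. As $e_m=m+O(1)$, we get
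\[ \|\varphi_m\|\le\Bigl(1+\frac Cm\Bigr)\|\varphi_{m-2}\|+\frac Cm\sum_{n\ge1}2^n\|\varphi_{m-n}\|. \]
If $\|\varphi_k\|\le K3^k$ for $k<m$, then the right hand side is at most $K3^m((1+C/m)/9+2C/m)$, which is at most $K3^m$ for large $m$.
The finitely many remaining $\varphi_k$ are bounded once their denominators are cleared. This proves the estimate for $\varphi_m$.
The series $\sum x^{-m}\psi_m/w$ is the product of $\sum x^{-m}\varphi_m$ with $(1-1/x)^\alpha(1+1/x)^\beta(1-y/x)^{d-2}$, and this preserves the estimate.
\end{proof}

It follows that $|\psi_m|\le C3^m$ on the arcs in (\ref{formula_bound}), and that
\[ |\psi_m(y)|\le C(3y)^my^{a-\Re\eb}\qquad(y\ge3/2). \]
Hence for $x\ge8$ the series $\Psi$ converges uniformly on the contour of the inner integral in (\ref{formula_c}). Let
\[ I^t_m(\eta,J):=\int_8^\infty x^{\eta+a-1-m}\biggl(\int_1^{x/4}\psi_m\dDisc F^t\,dy\biggr)dx. \]
For $m>\Re\eta$, (\ref{formula_bound}) and an exchange of the two integrations give
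\begin{equation}\label{formula_Im}
\begin{split}
|I^t_m|&\le C3^m\int_8^\infty x^{\Re\eta-1-m}\biggl(1+\int_{3/2}^{x/4}y^{m-\Re\eb}\,dy\biggr)dx \\
&\le\frac{C'(3/4)^m}{m-\Re\eta}\biggl(1+\int_{3/2}^\infty y^{-\Re J}\,dy\biggr).
\end{split}
\end{equation}
Thus for each $M\ge0$, the sum $\sum_{m\ge M}I^t_m$ is meromorphic in the domain $\Re J>1$, $\Re\eb>1$, $\Re\eta<M$, with poles only at kinematic points.
Since $c^t=2^{-\Delta-1}\omega(\eb)\sum_{m\ge0}I_m^t$, the case $M=0$ proves Theorem \ref{main_thm}\,(1).

\subsection{Proof of inversion for collinear blocks}\label{subsection_collinear}

This subsection is the main part of the argument. Let
\[ K^t(\eta,J):=\int_8^\infty x^{\eta+a-1}\biggl(\int_1^\infty q^*_{\eb}\dDisc F^t\,dy\biggr)dx. \]
By (\ref{formula_bound}), it is holomorphic for $\Re\eta<0$, $\Re\eb>1$. For a fixed integer $J=\ell\ge2$, this is the non-empty strip $1-\ell<\Re\eta<0$.

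\begin{proposition}\label{prop_collinear}
For an integer $\ell\ge2$, the function $K(\eta,\ell):=K^t(\eta,\ell)+(-1)^\ell K^u(\eta,\ell)$ extends meromorphically to $\Re\eta>1-\ell$.
At every point $h$ of this half plane,
\[ K(\eta,\ell)-\frac{s(h,h+\ell)}{\omega(h+\ell)}\,\frac1{h-\eta} \]
is holomorphic.
\end{proposition}

We need some preparation. For $\Re\eb>1$ let $\theta^t_\pm:=-\frac12e^{\pm\ii\pi\alpha}(q^*_{\eb})^\mp$ be the functions which occur in (\ref{formula_pairing}). By (\ref{formula_test}),
\begin{equation}\label{formula_theta_sum}
\theta^t_++\theta^t_-=-\cos(\pi\alpha)\,q^*_{\eb}.
\end{equation}
We take the points $\pm\ii\upsilon$, $\upsilon\in\BR$, on the same sheets as in Lemma \ref{lem_continuation}\,(3).
For $\upsilon<-1$, the value $(q^*_{\eb})^\mp(\pm\ii\upsilon)$ is the principal value of $q^*_{\eb}$ at $e^{\mp\ii\pi/2}|\upsilon|$.
Writing $q^*_{\eb}(y)=y^{a-\eb}Q(1/y)$ and using (\ref{formula_reflection}), we find for such $\upsilon$ that
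\begin{align*}
\theta^t_\pm(\pm\ii\upsilon)&=-\tfrac12e^{\pm\ii\pi\alpha}e^{\mp\ii\pi(a-\eb)/2}|\upsilon|^{a-\eb}Q(1/(\pm\ii\upsilon)), \\
\theta^u_\mp(\mp\ii\upsilon)&=-\tfrac12e^{\mp\ii\pi\beta}e^{\pm\ii\pi(a-\eb)/2}|\upsilon|^{a-\eb}Q(1/(\pm\ii\upsilon)).
\end{align*}
Since $\alpha+\beta=2a$, analytic continuation gives
\begin{equation}\label{formula_theta_match}
\theta^u_\mp(\mp\ii\upsilon)=e^{\mp\ii\pi(\eb+a)}\,\theta^t_\pm(\pm\ii\upsilon)\qquad(\upsilon\in\BR).
\end{equation}
For $R>1$ we define the functional
\[ T^t_{\eb,R}(f):=\cos(\pi\alpha)\int_R^\infty q^*_{\eb}f\,dy+\sum_\pm\int_R^{\pm\ii R}\theta^t_\pm f\,dy, \]
where the last two integrals run along quarter circles. It involves only the values of $f$ on the principal sheet in $|y|\ge R$.

\begin{lemma}\label{lem_functional}
Let $\eb>1$ be real. For a series $f=\sum_kf_ky^{-k-a}$ over $k\in(\eb+\BZ)\cap[0,\infty)$ which converges for $|y|>1$, put
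\[ \check f:=\sum_k(-1)^{k-\eb}f_ky^{-k-a},\qquad T(f):=T^t_{\eb,R}(f)+T^u_{\eb,R}(\check f). \]
\begin{enumerate}
\item If $f_k=0$ for $k<\eb$, then $T(f)=f_{\eb}/\omega(\eb)$.
\item If $f=q_k$ with $0\le k<\eb$, then $T(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing terms, we see that
\begin{equation}\label{formula_f_match}
\check f(\mp\ii\upsilon)=e^{\pm\ii\pi(\eb+a)}f(\pm\ii\upsilon)\qquad(\upsilon>1).
\end{equation}

(1) We differentiate $T(f)$ with respect to $R$. The contributions of the endpoint $R$ cancel in each channel by (\ref{formula_theta_sum}).
The endpoint $\pm\ii R$ of $T^t$ contributes $\pm\ii\,(\theta^t_\pm f)(\pm\ii R)$, and the endpoint $\mp\ii R$ of $T^u$ contributes $\mp\ii\,(\theta^u_\mp\check f)(\mp\ii R)$.
These cancel by (\ref{formula_theta_match}) and (\ref{formula_f_match}). So $T(f)$ is independent of $R$, and we let $R\to\infty$.
The integrals over $[R,\infty)$ tend to $0$. By Lemma \ref{lem_monodromy},
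\[ \theta^t_\pm f=\mp\frac{\ii f_{\eb}}{2\pi\omega(\eb)}\,\frac1y+o(|y|^{-1}), \]
and the same holds for $\theta^u_\pm\check f$. Hence each of the four quarter circles contributes $f_{\eb}/(4\omega(\eb))$ in the limit.

(2) If $L^{\mathrm T}\varphi=\eb(\eb-1)\varphi$, then $(k-\eb)(k+\eb-1)\varphi f$ is the derivative of
\[ [\varphi,f]:=(y^2-1)(\varphi f'-\varphi'f)+(2ay+2b)\varphi f. \]
The factor $(k-\eb)(k+\eb-1)$ is non-zero. The corresponding statement holds in the $u$-channel, because $\check f=(-1)^{k-\eb}q_k^u$ by (\ref{formula_reflection}).
So $T(f)$ is a sum of boundary terms. Those at infinity are $O(y^{1-k-\eb})$ and vanish, and those at $R$ cancel by (\ref{formula_theta_sum}).
The expression $[\cdot,\cdot]$ changes sign under $(y,b)\mapsto(-y,-b)$.
Therefore (\ref{formula_theta_match}) and (\ref{formula_f_match}) give $[\theta^u_\mp,\check f](\mp\ii R)=-[\theta^t_\pm,f](\pm\ii R)$, and the remaining terms cancel too.
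\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_collinear}]
Let $1-\ell<\Re\eta<0$ and $R:=8$. We write $\equiv$ for equality modulo functions which are holomorphic in $\Re\eta>1-\ell$.

First we deform the contour in $y$. In (\ref{formula_pairing}), let $\gamma_\pm$ run from $y_1$ to $R$ along the real axis, then to $\pm\ii R$ along a quarter circle,
then to $\mp\ii y_1$ along the imaginary axis, and finally back to $y_1$ along a quarter circle.
On the last arc $\theta^t_\pm$ is a multiple of the principal branch of $q^*_{\eb}$.
By Lemma \ref{lem_continuation}\,(2), this arc contributes $O(y_1^{1-\Re\eb})$, which tends to $0$ as $y_1\to\infty$.
Using (\ref{formula_theta_sum}) on the real axis, we obtain
\[ K^t=\int_R^\infty x^{\eta+a-1}\,T^t_{\eb,R}(F^t(x,\cdot))\,dx+U^t_++U^t_-, \]
where
\[ U^t_\pm:=\mp\ii\int_R^\infty x^{\eta+a-1}\int_{-\infty}^R\theta^t_\pm(\pm\ii\upsilon)\,F^t(x,\pm\ii\upsilon)\,d\upsilon\,dx. \]
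The same decomposition holds for $K^u$.

Next we deform the contour in $x$. For $\Re x\ge0$, $|x|\ge R$, the integrand of $U^t_\pm$ is $O(|x|^{\Re\eta-1}(1+|\upsilon|)^{-\Re\eb})$.
So we may replace the ray $[R,\infty)$ by the quarter circle from $R$ to $\mp\ii R$, followed by the ray $x=\mp\ii\xi$, $\xi\ge R$.
The integral over the quarter circle is holomorphic as long as $\Re\eb>1$. In $U^u_\mp$ we rotate in the opposite direction. This gives
\begin{align*}
U^t_\pm&\equiv\mp\ii\,e^{\mp\ii\pi(\eta+a)/2}\int_R^\infty\xi^{\eta+a-1}\int_{-\infty}^R\theta^t_\pm(\pm\ii\upsilon)\,F^t(\mp\ii\xi,\pm\ii\upsilon)\,d\upsilon\,d\xi, \\
U^u_\mp&\equiv\pm\ii\,e^{\pm\ii\pi(\eta+a)/2}\int_R^\infty\xi^{\eta+a-1}\int_{-\infty}^R\theta^u_\mp(\mp\ii\upsilon)\,F^u(\pm\ii\xi,\mp\ii\upsilon)\,d\upsilon\,d\xi.
\end{align*}
By Lemma \ref{lem_continuation}\,(3) and (\ref{formula_theta_match}), the second right hand side is the first one multiplied by $-e^{\pm\ii\pi(\eta-\eb)}=-(-1)^\ell$. Hence
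\[ U^t_\pm+(-1)^\ell U^u_\mp\equiv0. \]

The remaining integrals lie in $|x|,|y|\ge R$, where we can insert the expansions of Lemma \ref{lem_continuation}\,(1). We get
\begin{gather}
K(\eta,\ell)\equiv\sum_{h,\hb}f(h,\hb)\,R^{\eta-h}\,\frac{\tau_{h,\hb}(\eta)}{h-\eta}, \label{formula_sum} \\
\tau_{h,\hb}(\eta):=\bigl(T^t_{\eta+\ell,R}+(-1)^{\hb-h-\ell}\,T^u_{\eta+\ell,R}\bigr)(y^{-\hb-a}). \notag
\end{gather}
The functions $\tau_{h,\hb}$ are holomorphic in $\Re\eta>1-\ell$. Since $\hb\ge0$, they satisfy $|\tau_{h,\hb}|\le CR^{-\hb}$ on compact sets, with $C$ independent of $(h,\hb)$.
By Lemma \ref{lem_functional}\,(1) with $\eb=h+\ell$, we have $\tau_{h,\hb}(h)=0$ whenever $\hb>h+\ell$.

Now fix a closed disc in the half plane, and a slightly larger concentric one.
If $h$ lies outside the larger disc, then $\tau_{h,\hb}(\eta)/(h-\eta)=O(R^{-\hb})$ on the smaller disc.
If $h$ lies inside it and $\hb>h+\ell$, then this quotient is holomorphic, and the same uniform bound follows from the Cauchy estimate for $\tau_{h,\hb}'$.
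Only finitely many pairs $(h,\hb)$ remain, because bounded subsets of $S+\BZ_{\ge0}^2$ are finite.
As $\sum|f(h,\hb)|R^{-h-\hb}<\infty$, the series (\ref{formula_sum}) is meromorphic in the half plane, with at most simple poles.

The coefficient of $1/(h-\eta)$ at $\eta=h$ is $\sum_{\hb}f(h,\hb)\tau_{h,\hb}(h)=T(F_h)$, where $T$ is the functional of Lemma \ref{lem_functional} for $\eb=h+\ell$.
By (\ref{formula_collinear}) and that lemma, it is equal to $s(h,h+\ell)/\omega(h+\ell)$.
\end{proof}

\subsection{Proof of orthogonality to conformal blocks}\label{subsection_orth}

We fix an integer $J=\ell\ge2$. For $m'\ge0$ and $|j'|\le m'$, the block with $(h,\hb)=(\eta-m',\eb+j')$ has dimension and spin
\[ \Delta':=\Delta-m'+j',\qquad\ell':=\ell+m'+j'\ge2. \]

\begin{lemma}\label{lem_orth}
For generic real $\eta$ such that the twist $2(\eta-m')$ is admissible,
\begin{equation}\label{formula_orth}
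\sum_{m=0}^{m'}\sum_{|j|\le m}\frac{A_{m,j}(\eta,\ell)}{\omega(\eb+j)}\,B_{m'-m,\,j-j'}(\Delta',\ell')=\frac{\delta_{m',0}}{\omega(\eb)}.
\end{equation}
Here $B_{n,r}:=0$ for the indices which do not occur in Proposition \ref{prop_blocks}.
\end{lemma}

\begin{proof}
For $h,h'\in\eta+\BZ$ and $k,k'\in\eb+\BZ$, we define a bilinear pairing by
\[ \bigl\langle x^{h+a-1}q^*_k,\ x^{-h'-a}q_{k'}\bigr\rangle:=\frac{\delta_{h,h'}\,\delta_{k,k'}}{\omega(k)}. \]
It extends to series in decreasing powers of $x$ whose coefficients are finite combinations of the $q_k^*$ or the $q_k$, since only finitely many terms contribute.
The left hand side of (\ref{formula_orth}) is $2^{-\Delta'}\langle\Psi,\hat g_{\Delta',\ell'}\rangle$.

In the variable $x$ this is the residue pairing, so the adjoint of a differential operator in $x$ is its formal transpose.
In the variable $y$, the adjoint of $L$ is $L^{\mathrm T}$, and by the first formula in (\ref{formula_contiguous}) the adjoint of $y$ is $y$.
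By the second formula, the adjoint of $\vartheta$ is then also its formal transpose. Hence the adjoint of $D$ is $D^{\mathrm T}=WDW^{-1}$.
Since $D^{\mathrm T}\Psi=\lambda(\eta,\eb)\Psi$, Proposition \ref{prop_blocks} gives
\[ E_{m',j'}\,\langle\Psi,\hat g_{\Delta',\ell'}\rangle=0. \]
For $m'\ge1$ we have $E_{m',j'}\ne0$ generically. For $m'=0$ the assertion is $A_{0,0}=B_{0,0}=1$.
\end{proof}

\subsection{Proof of Theorems \ref{main_thm} and \ref{main_thm2}}\label{subsection_end}

Let $I_m:=I^t_m+(-1)^\ell I^u_m$, so that $c(\Delta,\ell)=2^{-\Delta-1}\omega(\eb)\sum_mI_m$.
By Section \ref{subsection_conv}, $I_m$ is meromorphic for $1-\ell<\Re\eta<m$. We first continue it to the right.
If $\Re\eta>m-1$ and $|j|\le m$, then $\Re(\eb+j)>1$, and Lemma \ref{lem_continuation}\,(2) gives
\[ x^{\eta+a-1-m}\int_{x/4}^\infty q^*_{\eb+j}\dDisc F^t\,dy=O(x^{-\ell-m-j})=O(x^{-2}). \]
The same holds in the $u$-channel. So by (\ref{formula_Psi}) and (\ref{formula_Au}), in the strip $m-1<\Re\eta<m$ we have
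\begin{equation}\label{formula_ImK}
I_m=\sum_{|j|\le m}A_{m,j}(\eta,\ell)\bigl(K(\eta-m,\ell+m+j)+H_{m,j}(\eta)\bigr),
\end{equation}
where $H_{m,j}$ is holomorphic for $\Re\eta>m-1$. By Proposition \ref{prop_collinear}, the right hand side is meromorphic in this half plane.
Thus every $I_m$ is meromorphic for $\Re\eta>1-\ell$. Together with (\ref{formula_Im}), this gives the meromorphic continuation of $c$ and $c_N$.

Let $\eta_0:=(\Delta_0-\ell)/2$ and $\eb_0:=\eta_0+\ell$. Let $N$ be the largest non-negative integer such that $2(\eta_0-N)$ is admissible, and put $N:=-1$ if there is none.
By Proposition \ref{prop_blocks}, a block which contributes to $s(\eta_0-m,\eb_0+j)$, $|j|\le m$, has $(h,\hb)=(\eta_0-m',\eb_0+j')$ with $m'\ge m$ and $|j'|\le m'$.
Its spin is at least $2$, so $m'\le N$ by (A3). Therefore
\begin{equation}\label{formula_s}
s(\eta_0-m,\eb_0+j)=\sum_{m'=m}^N\sum_{|j'|\le m'}2^{\Delta'}P_{\Delta',\ell'}\,B_{m'-m,\,j-j'}(\Delta',\ell'),
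\end{equation}
where $\Delta'=\Delta_0-m'+j'$ and $\ell'=\ell+m'+j'$.

\begin{lemma}\label{lem_residue}
Suppose that $\omega(\eb)$ and all $A_{m,j}(\eta,\ell)$ with $m\le N$ are holomorphic at $\eta_0$.
Then $c_N(\Delta,\ell)-P_{\Delta_0,\ell}/(\Delta_0-\Delta)$ is holomorphic at $\Delta_0$.
\end{lemma}

\begin{proof}
If $N=-1$, both terms vanish. Let $N\ge0$. By (\ref{formula_ImK}) and Proposition \ref{prop_collinear}, the singular part of $\sum_{m\le N}I_m$ at $\eta_0$ is
\[ \frac1{\eta_0-\eta}\sum_{m=0}^N\sum_{|j|\le m}\frac{A_{m,j}(\eta_0,\ell)}{\omega(\eb_0+j)}\,s(\eta_0-m,\eb_0+j). \]
Letting generic $\eta$ decrease to $\eta_0$, we see from the continuity of the $B_{n,r}$ that (\ref{formula_orth}) holds at $\eta_0$ for all $m'\le N$.
Hence, by (\ref{formula_s}), the double sum is $2^{\Delta_0}P_{\Delta_0,\ell}/\omega(\eb_0)$.
We multiply by $2^{-\Delta-1}\omega(\eb)$ and use $\Delta_0-\Delta=2(\eta_0-\eta)$.
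\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}\,(2)]
Suppose that $(\Delta_0,\ell)$ is not kinematic. The sum of the $I_m$ with $m>\Re\eta_0$ is holomorphic at $\eta_0$ by (\ref{formula_Im}).
Let $m\le\Re\eta_0$. Then $\Re(\eb_0+j)\ge2$ for $|j|\le m$, so the functions $q^*_{\eb+j}=y^{a-\eb-j}(1+O(1/y))$ are holomorphic in $\eta$ at $\eta_0$.
So is $\psi_m$, and comparing the powers of $y$ in (\ref{formula_Psi}) shows that the $A_{m,j}$ are holomorphic at $\eta_0$.
If moreover $m>N$, then $I_m$ is holomorphic at $\eta_0$ by (\ref{formula_ImK}), since the coefficients (\ref{formula_s}) vanish.
Thus $c-c_N$ is holomorphic at $\Delta_0$, and Lemma \ref{lem_residue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm2}]
For $|j|\le N$ we have $\eb_0+j\ge\ell+\frac{d-2}2>\max(|a|,|b|)$, so $\omega(\eb+j)$ is holomorphic and non-zero at $\eta_0$.
The only term of (\ref{formula_orth}) with $m=m'$ is $A_{m',j'}/\omega(\eb+j')$.
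By induction on $m'\le N$, each $A_{m',j'}$ therefore has a finite limit when generic $\eta$ decreases to $\eta_0$.
Being rational in $\eta$, it is holomorphic at $\eta_0$. Now Lemma \ref{lem_residue} applies.
\end{proof}

\end{document}
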